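# Existence of steady compressible Navier–Stokes–Fourier flows by a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the two existence theorems of Kreml, Piasecki, Pokorný and Skříšovský for steady heat-conducting compressible flow with viscosities of order $(1+\theta)^\alpha$. The proof uses one approximation parameter, one a priori estimate and one passage to the limit. It also removes their Lipschitz assumption on the shear viscosity and their quadratic condition on $\gamma$.

## 1. The result

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain, $f\in L^\infty(\Omega)^3$ and $M>0$. We seek a density $\rho\ge0$ of mass $M$, a velocity $u$ and a temperature $\theta>0$ such that
$$
\begin{gathered}
\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S+\rho f,\\
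\operatorname{div}\big((\rho e+p+\tfrac12\rho|u|^2)u-Su-\kappa\nabla\theta\big)=\rho f\cdot u .
\end{gathered}
$$
Throughout, $\tau=\log\theta$, unmarked integrals are over $\Omega$, and $\|\cdot\|_r$, $\|\cdot\|_{1,r}$ are the norms of $L^r$ and $W^{1,r}$. The stress is
$$S=\mu(\theta)\mathbb Du+\xi(\theta)(\operatorname{div}u)I,\qquad \mathbb Du=\nabla u+\nabla u^T-\tfrac23(\operatorname{div}u)I .$$
The coefficients are continuous and, for some $0\le\alpha\le1$ and $m>0$,
$$\mu\simeq(1+\theta)^\alpha,\qquad 0\le\xi\lesssim(1+\theta)^\alpha,\qquad \kappa\simeq(1+\theta)^m .$$

The pressure, energy and entropy $p,e,s\in C^2((0,\infty)^2)$ satisfy Gibbs' relation $\theta\,ds=de+p\,d(1/\rho)$ and, for some $\gamma>1$,
$$
\begin{gathered}
p\simeq\rho e\simeq\rho p_\rho\simeq\rho^\gamma+\rho\theta,\qquad |p_\theta|\lesssim\rho,\qquad 0\le e_\theta\lesssim1,\\
|p_\rho(\rho,\theta)-p_\rho(\rho,1)|\lesssim1+\theta .
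\end{gathered}\tag{1}
$$
Gibbs' relation gives $s_\rho=-p_\theta/\rho^2$, $s_\theta=e_\theta/\theta$ and $(\rho e)_\rho=e+(p-\theta p_\theta)/\rho$. Hence $|s|\lesssim1+|\log\rho|+|\tau|$ and $|(\rho e)_\rho|\lesssim p_\rho$. The functions $p,\rho e,\rho s$ extend continuously by zero to $\rho=0$.

Both laws in [1] satisfy (1). This is clear for $p=c_1\rho^\gamma+c_2\rho\theta$ with constant specific heat. The other law is
$$p=(\gamma-1)\rho e=\theta^{\gamma/(\gamma-1)}P(Z),\qquad Z=\rho\,\theta^{-1/(\gamma-1)},$$
with $P(0)=0$, $P'>0$ on $[0,\infty)$, $P/Z^\gamma\to p_\infty>0$ and $0<\gamma P-ZP'\lesssim Z$. Here $P\simeq ZP'\simeq Z+Z^\gamma$, $0<p_\theta\lesssim\rho$ and $\rho p_\rho=\gamma p-(\gamma-1)\theta p_\theta$, which give (1).

The velocity satisfies either the no-slip condition or, if $\Omega$ is not axisymmetric, the complete slip condition. A vector field is *admissible* if it vanishes on $\partial\Omega$, respectively is tangent to $\partial\Omega$. The temperature satisfies one of two conditions.

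* **(R)** $-\kappa\,\partial_n\theta=L(\theta-\theta_0)$, where $L>0$, $\theta_0\in L^1(\partial\Omega)$ and $\operatorname{ess\,inf}\theta_0>0$.
* **(D)** $\theta=\theta_0$ on $\partial\Omega$, where $\theta_0\in C^1(\overline\Omega)$ is harmonic and strictly positive. We then put $L=0$. As in [1], we assume the third law in this case, in the form $|s|\lesssim1+|\log\rho|+\tau^+$.

With $\sigma_0=S:\nabla u/\theta+\kappa|\nabla\tau|^2$, consider the relations
$$\int\beta(\rho)u\cdot\nabla\psi+\big(\beta(\rho)-\rho\beta'(\rho)\big)\psi\operatorname{div}u=0,\tag{2}$$
$$\int(S-\rho u\otimes u-pI):\nabla\varphi=\int\rho f\cdot\varphi,\tag{3}$$
$$\int\sigma_0\psi\le\int(\kappa\nabla\tau-\rho su)\cdot\nabla\psi+L\int_{\partial\Omega}\Big(1-\frac{\theta_0}\theta\Big)\psi\qquad(\psi\ge0),\tag{4}$$
$$\int\big(\kappa\nabla\theta+Su-(\rho e+p+\tfrac12\rho|u|^2)u\big)\cdot\nabla\psi+L\int_{\partial\Omega}(\theta-\theta_0)\psi=\int\rho f\cdot u\,\psi.\tag{5}$$
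The test functions lie in $C^1(\overline\Omega)$ and $\varphi$ is admissible. In case (D), $\psi$ has compact support in (4) and (5). In (2), either $\beta(z)=z$, or $\beta\in C^1[0,\infty)$ with $\beta(0)=0$ and $\beta'$ of bounded support.

Put
$$q=\frac{6m}{3m+1-\alpha},\qquad a=\frac1q-\frac13=\frac{m+1-\alpha}{6m},\qquad b=\frac1q+\frac\alpha{3m},\qquad \omega=\frac{2a}{\gamma-1}.$$
The natural spaces will be $u\in W^{1,q}\subset L^{1/a}$ and $S\in L^{1/b}$.

A *variational entropy solution* has $\rho\in L^{\gamma r}$ and $\theta\in W^{1,r}\cap L^{3m}$ for some $r>1$, has $u\in W^{1,q}$ admissible, and satisfies (2)–(4). In case (R) it also satisfies (5) for $\psi=1$. In case (D) it has $\theta=\theta_0$ on $\partial\Omega$ and satisfies the ballistic energy inequality
$$\int\sigma_0\theta_0\le\int(\kappa\nabla\tau-\rho su)\cdot\nabla\theta_0+\int\rho f\cdot u.\tag{6}$$
It is a *weak solution* if (5) holds for all test functions. These are Definitions 1 and 2 of [1]. Those definitions misprint $q$; we use the value from the proofs there.

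**Theorem.** *Assume $b<1$, $\ b/\gamma+1/q\le1$, and*
$$\omega+\max\{2a,\tfrac{1-\alpha}2\}<1\ \text{ in case (R)},\qquad \omega+3a<1\ \text{ in case (D)}.$$
*Then a variational entropy solution exists. If $m>1$ and $\omega+3a<1$, all these assumptions hold and the solution is a weak solution.*

We often use $a\ge1/6$ and $2a+1/\gamma<1$, which restates $\omega+2a<1$. In particular $\gamma>3/2$ and $1<q\le2$.

### 1.2 Earlier results

Mucha and Pokorný [2] treated $\alpha=0$ with $\gamma>7/3$. For $\alpha=1$, case (R) is due to Novotný and Pokorný [3] and case (D) to Pokorný [4]. For $\alpha=1$, weighted pressure estimates also reach $\gamma\le3/2$ (see [5]), a range not considered here. For general $\alpha$, the best results known to us are Theorems 1 and 2 of [1].

Our theorem contains both. The conditions translate as follows.

| Here | In the variables of [1] |
|---|---|
| $b<1$ | $m>\frac{1+\alpha}3$ |
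| $b/\gamma+1/q\le1$ | $\gamma\ge\frac{3m+1+\alpha}{3m-1+\alpha}$ |
| $\omega+2a<1$ | $m>\frac{1-\alpha}2$ and $\gamma>\frac{3m}{2m-1+\alpha}$ |
| $\omega+\frac{1-\alpha}2<1$ | $\gamma>1+\frac{2(m+1-\alpha)}{3m(1+\alpha)}$ |
| $\omega+3a<1$ | $m>1-\alpha$ and $\gamma>\frac{5m-1+\alpha}{3(m-1+\alpha)}$ |

The last row implies the third and fourth. If $m\ge\alpha$ it also implies the second, because
$$\gamma-1>\frac{2(m+1-\alpha)}{3(m-1+\alpha)}\ge\frac2{3m-1+\alpha}.$$
This accounts for Theorem 1 of [1], and for its Theorem 2 when $m>1$.

For $m\le1$, Theorem 2 of [1] assumes the first row, either $m>\alpha$ or the second row, and a quadratic inequality equivalent to
$$(1-3a)(\gamma-1)(\gamma-b)>6a^2\gamma .$$
If $\omega+3a\ge1$, this would give $b<(1-3a)\gamma\le1-a$. But $a+b<1$ means $m>1$. So the quadratic inequality implies $\omega+3a<1$. It can be strictly stronger: for $\alpha=\frac12$, $m=\frac34$ it requires $\gamma>4.42\ldots$, whereas we need $\gamma>13/3$.

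### 1.3 What is new

The proof in [1] takes its approximate solutions from [3], whose scheme needs four successive limits. The recent hard-sphere analogue [6] uses five. We simplify each part of the argument.

1. **One limit.** The approximate problem has exact energy and entropy identities and is solved by one fixed point argument. It needs no Galerkin scheme, artificial pressure or smoothing of coefficients.
2. **One estimate.** We first bound the pressure in $L^r$ with $r$ close to $1$. The conditions on $\omega$ then say that one exponent is less than $1$, and the case analysis of [1] disappears. The same estimate serves for the fixed point and for the limit.
3. **Direct compactness.** The effective viscous flux converges almost everywhere by an elementary argument, and the density is then handled by dominated convergence. Riesz commutator theorems and oscillation defect measures are not used.

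Sections 2–6 contain the proof, including the construction omitted in [1]. Section 7 treats two borderline cases that the statements of [1] include but its estimates do not reach.

Several ideas are borrowed. Diffusing mass and internal energy together follows Brenner and Guermond–Popov [7]. Regularization in $\log\theta$ appears in [8]. The ballistic energy method is from [9, 4]. The compactness of the effective flux and the use of fractional powers of $\rho$ go back to Lions [10]. Feireisl [11] observed that only the oscillations of $\rho$ need extra integrability; see [12] for a Young measure version.

### 1.4 Tools

We use Leray–Schauder degree, Young measures and the following linear facts, valid for $1<r<\infty$. See [13, Chapter 11] unless another source is given.

* **Korn.** $\|u\|_{1,r}\lesssim\|\mathbb Du\|_r+\|u\|_r$. The kernel of $\mathbb D$ consists of the conformal Killing fields. Let $\mathcal K$ be the space of admissible ones. By compactness, $\operatorname{dist}_{W^{1,r}}(u,\mathcal K)\lesssim\|\mathbb Du\|_r$ for admissible $u$. For no-slip, $\mathcal K=\{0\}$. For slip, $\mathcal K$ contains no nonzero rigid motion, since $\Omega$ is not axisymmetric [14].
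* **Nečas** (the dual of Bogovskii's estimate). $\|g-|\Omega|^{-1}\int g\|_r\lesssim\|\nabla g\|_{W^{-1,r}}$.
* **Helmholtz** [15]. If $h\in H^1$, $g\in L^2\cap L^r$ and $\int(\nabla h-g)\cdot\nabla\psi=0$ for all $\psi\in H^1$, then $\|\nabla h\|_r\lesssim\|g\|_r$.
* **Friedrichs.** If $u\in W^{1,r}(\mathbb R^3)$ and $y\in L^{r'}(\mathbb R^3)$, then $\operatorname{div}(y_\delta u-(yu)_\delta)\to0$ in $L^1_{\rm loc}$, where the subscript denotes mollification.

Until Section 7.2 we assume $\mathcal K=\{0\}$.

## 2. The approximate problem

Let $\ell=3m$ if $m>1$, and $\ell=4$ otherwise, so that $W^{1,\ell}\Subset C(\overline\Omega)$. Let $0<\varepsilon\le1$. Put $\theta_0^\varepsilon=\min\{\theta_0,1/\varepsilon\}$ in case (R) and $\theta_0^\varepsilon=\theta_0$ in case (D). Define
$$J=\rho u-\varepsilon\nabla\rho,\qquad H=\big(\kappa(\theta)+\varepsilon|\nabla\tau|^{\ell-2}\big)\nabla\tau .$$

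We seek a strictly positive $\rho\in W^{1,4}$ of mass $M$, an admissible $u\in H^1$, and $\tau\in W^{1,\ell}$ such that
$$\int J\cdot\nabla\psi=0,\tag{A1}$$
$$\int(\lambda^{-1}S-u\otimes J-pI):\nabla\varphi=\int\rho f\cdot\varphi,\tag{A2}$$
$$\int\big(\theta H+\varepsilon\nabla(\rho e)-\rho eu\big)\cdot\nabla\psi+L\int_{\partial\Omega}(\theta-\theta_0^\varepsilon)\psi=\int(\lambda^{-1}S:\nabla u-p\operatorname{div}u)\psi.\tag{A3}$$
The test functions are, respectively, $\psi\in W^{1,4/3}$, admissible $\varphi\in H^1$, and $\psi\in W^{1,\ell}$. In case (D) we require $\theta=\theta_0$ on $\partial\Omega$, and $\psi$ has zero trace in (A3). Our convention is $(u\otimes J):\nabla\varphi=u\cdot(J\cdot\nabla)\varphi$.

The number $\lambda\in(0,1]$ is only a homotopy parameter. The problem of interest has $\lambda=1$.

**Energy.** For any $\psi\in W^{1,\ell}$, let $R(\psi)$ be the left side of (A3) minus the right side. Testing (A2) with $\psi u$ and (A1) with $\psi|u|^2/2$ gives
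$$
\begin{aligned}
R(\psi)={}&\int\big(\theta H+\varepsilon\nabla(\rho e)+\lambda^{-1}Su-(\rho e+p)u-\tfrac12|u|^2J\big)\cdot\nabla\psi\\
&-\int\rho f\cdot u\,\psi+L\int_{\partial\Omega}(\theta-\theta_0^\varepsilon)\psi .
\end{aligned}\tag{7}
$$

**Entropy.** For $\zeta=(e+p/\rho)/\theta-s$, Gibbs' relation gives
$$d(\rho s)=\theta^{-1}d(\rho e)-\zeta\,d\rho,\qquad d(p/\theta)=\rho\,d\zeta-\rho e\,d(1/\theta),$$
$$\nabla\rho\cdot\nabla\zeta-\nabla(\rho e)\cdot\nabla\frac1\theta=\frac{p_\rho}{\rho\theta}|\nabla\rho|^2+\rho e_\theta|\nabla\tau|^2 .$$
Add $\int J\cdot\nabla(\zeta\psi)=0$ to $R(\psi/\theta)$. The pressure terms combine into $\int\operatorname{div}(p\psi u/\theta)=0$, and we obtain
$$R(\psi/\theta)=\int\big(H+\varepsilon\nabla(\rho s)-\rho su\big)\cdot\nabla\psi-\int\sigma\psi+L\int_{\partial\Omega}\Big(1-\frac{\theta_0^\varepsilon}\theta\Big)\psi,\tag{8}$$
where
$$\sigma=\frac{S:\nabla u}{\lambda\theta}+\kappa|\nabla\tau|^2+\varepsilon\Big(|\nabla\tau|^\ell+\frac{p_\rho}{\rho\theta}|\nabla\rho|^2+\rho e_\theta|\nabla\tau|^2\Big).$$
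Every term of $\sigma$ is nonnegative. In case (D) we have $R(\theta_0/\theta)=R(1)$, that is,
$$\int\sigma\theta_0=\int\big(H+\varepsilon\nabla(\rho s)-\rho su\big)\cdot\nabla\theta_0+\int\rho f\cdot u.\tag{9}$$

**Renormalization.** For $\beta\in C^2(0,\infty)$, testing (A1) with $\beta'(\rho)\psi$ gives
$$\int\big(\beta(\rho)u-\varepsilon\nabla\beta(\rho)\big)\cdot\nabla\psi+\big(\beta(\rho)-\rho\beta'(\rho)\big)\psi\operatorname{div}u=\varepsilon\int\beta''(\rho)|\nabla\rho|^2\psi.\tag{10}$$

## 3. The a priori estimate

Put
$$D=1+\int\sigma,\qquad T=\|1+\theta\|_{3m},\qquad N=1+\int(\rho|u|^2+\lambda p),\qquad A=\int\rho(1+s^2).$$
We have $S:\nabla u=\frac\mu2|\mathbb Du|^2+\xi(\operatorname{div}u)^2$ and $|\nabla(\rho s)|\lesssim(1+|s|)|\nabla\rho|+\rho e_\theta|\nabla\tau|$. So (1) and Hölder's inequality give
$$\|\mathbb Du\|_q^2\lesssim\lambda DT^{1-\alpha},\qquad \|S\|_{1/b}^2\lesssim DT^{1+\alpha},\qquad \|\nabla(1+\theta)^{m/2}\|_2^2\lesssim D,\tag{11}$$
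$$\varepsilon\int\frac{|\nabla\rho|^2}\rho\lesssim D,\qquad \varepsilon\int|\nabla\tau|^{\ell-1}\lesssim\varepsilon^{1/\ell}D^{1-1/\ell},\qquad \varepsilon\int|\nabla(\rho s)|\lesssim(\varepsilon AD)^{1/2}.\tag{12}$$

**Proposition 1.** *Define $r_*>1$ by $1/r_*=\max\{b,2a+\omega\}$. Every solution of (A1)–(A3) satisfies*
$$D+T+N+\|\tau\|_{L^1(\partial\Omega)}+\|u\|_{1,q}+\lambda\|p\|_{r_*}\lesssim1 .$$
*The constant depends only on the data and on a positive lower bound for $\lambda+\varepsilon$.*

*Proof.* **Step 1: temperature and dissipation.** We show that, for some $\eta\in(0,1-\omega)$,
$$N^\omega DT^{1-\alpha}+\|S\|_{1/b}+T\lesssim N^{1-\eta}.\tag{13}$$

In case (R), taking $\psi=1$ in (8) and (7) gives
$$D+\int_{\partial\Omega}\theta^{-1}\lesssim1,\qquad \int_{\partial\Omega}\theta\lesssim1+\int\rho|u|\lesssim N^{1/2}.\tag{14}$$
Thus $(1+\theta)^{m/2}\lesssim N^{m/4}$ on half of $\partial\Omega$, and its gradient is bounded in $L^2$. The trace and Sobolev–Poincaré inequalities give $T\lesssim N^{1/2}$. The three terms in (13) are therefore bounded by $N$ to the powers $\omega+\frac{1-\alpha}2$, $\frac{1+\alpha}4$ and $\frac12$. All are less than $1$.

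In case (D), (11) gives $T\lesssim D^{1/m}$. The term $\int\kappa\nabla\tau\cdot\nabla\theta_0$ in (9) depends only on the data. Indeed, $\theta_0$ is harmonic and $\kappa\nabla\tau$ is the gradient of a function with prescribed boundary values. Hence (9) and (12) give
$$D\lesssim D^{1-1/\ell}+A^{1/2}(D+N)^{1/2}.$$

To bound $A$, note that $\|\rho\|_\gamma\lesssim N/\lambda$ and $\|\rho\|_3\lesssim D/\varepsilon$. So $\|\rho\|_{3/2}\lesssim N+D$, and $y=3+\rho^{1/2}+\theta^m$ satisfies $\int\rho y\lesssim(N+D)^2$. Jensen's inequality for the measure $\rho\,dx/M$ gives
$$A\lesssim1+\int\rho\log^2y\lesssim\log^2(N+D).$$

It follows that $D\lesssim_\delta N^{1/2+\delta}$ for every $\delta>0$. Up to $O(\delta)$, the three powers of $N$ are now $\omega+3a$, $\frac{m+1+\alpha}{4m}$ and $\frac1{2m}$. They are less than $1$, since $3m>1+\alpha$ and $m>1-\alpha$, and hence $m>\frac12$. This proves (13).

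**Step 2: pressure.** For $1<r\le r_*$ put
$$\frac1t=\frac1r-2a,\qquad X=1+\lambda\|p\|_r+\|\rho\|_t\|u\|_{1,q}^2 .$$
The Helmholtz estimate for (A1) and Hölder's inequality give
$$\|J\|_{1/(1/r-a)}\lesssim\|\rho\|_t\|u\|_{1,q},\qquad \|u\otimes J\|_r+\|\rho|u|^2\|_r\lesssim\|\rho\|_t\|u\|_{1,q}^2.\tag{15}$$
In particular $N\lesssim X$. Since $1/r\ge2a+\omega$, we have $1<t\le\gamma r$. Interpolation between $L^1$ and $L^{\gamma r}$ gives
$$\|\rho\|_t\lesssim\|p\|_r^{\omega_r},\qquad \omega_r=\frac{1-1/r+2a}{\gamma-1/r}\le\frac1\gamma.\tag{16}$$
This also holds for $r=1$, and $\omega_1=\omega$.

By Chebyshev's inequality, $p\lesssim T$ on half of $\Omega$. So Nečas' inequality and (A2) give
$$\lambda\|p\|_r\lesssim\|u\otimes J\|_r+\|S\|_{1/b}+\lambda\|\rho\|_r+T .$$
The term $\lambda\|\rho\|_r\lesssim X^{1/\gamma}$ can be absorbed, and we get
$$X\lesssim X^{\omega_r}\lambda^{-1}\|u\|_{1,q}^2+\|S\|_{1/b}+T.\tag{17}$$

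**Step 3: conclusion.** By Korn's inequality, (11) and (13),
$$\lambda^{-1}\|u\|_{1,q}^2\lesssim DT^{1-\alpha}\lesssim X^{1-\eta-\omega}.$$
Choose $r>1$ with $\omega_r<\omega+\eta/2$. Then (17) gives $X\lesssim X^{1-\eta/2}$. Hence $X$, $N$, $D$, $T$ and $\lambda^{-1}\|u\|_{1,q}^2$ are bounded. For $r=r_*$, (17) now reads $X\lesssim X^{1/\gamma}$. The bound on $\tau|_{\partial\Omega}$ follows from (14) or from the boundary condition. ∎

## 4. Solving the approximate problem

In this section $\varepsilon$ is fixed.

**Lemma 2.** *For $u\in L^4$, (A1) has a unique solution $\rho[u]\in W^{1,4}$ of mass $M$. It is positive and $\operatorname{osc}\log\rho[u]\lesssim\|u\|_4/\varepsilon$. The map $u\mapsto\rho[u]$ is continuous and bounded on bounded sets.*

*Proof.* The operator $H^1\to(H^1)^*$ defined by (A1) is Fredholm of index zero, because $\rho\mapsto\rho u$ is compact from $H^1$ to $L^2$. Its range annihilates constants, so its kernel is nontrivial.

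Let $\rho$ be in the kernel, $\delta>0$ and $g=\log\max\{\rho,\delta\}$. Test with a function of $\rho$ whose derivative is $\rho^{-2}$ on a subinterval of $(\delta,\infty)$ and zero elsewhere. For $E=\{g>k\}$ or $E=\{g<k\}$ this gives
$$\varepsilon\|\nabla g\|_{L^2(E)}\le\|u\|_4|E|^{1/4}.$$
If $h>k$ and $k$ is at least a median of $g$, the Sobolev–Poincaré inequality yields
$$|\{g>h\}|\lesssim\Big(\frac{\|u\|_4}{\varepsilon(h-k)}\Big)^6|\{g>k\}|^{3/2}.$$
The same holds for $-g$. Since $3/2>1$, Stampacchia's iteration gives $\operatorname{osc}g\lesssim\|u\|_4/\varepsilon$, uniformly in $\delta$.

Thus every nonzero element of the kernel is bounded, has one sign and stays away from zero. So the kernel is one-dimensional and the mass determines $\rho$. The Helmholtz estimate bounds $\rho$ in $W^{1,4}$. If $u_j\to u$ in $L^4$, compactness and uniqueness give $\rho[u_j]\to\rho[u]$ uniformly. The Helmholtz estimate then gives convergence in $W^{1,4}$. ∎

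**Proposition 3.** *Problem (A1)–(A3) has a solution for $\lambda=1$.*

*Proof.* Let $\lambda\in[0,1]$ and $(u,\tau)\in L^4\times C(\overline\Omega)$. Put $\theta=\exp\tau$ and $\rho=\rho[u]$. By Lax–Milgram there is a unique admissible $v\in H^1$ with
$$\int S(\theta,\nabla v):\nabla\varphi=\int(u\otimes J+pI):\nabla\varphi+\rho f\cdot\varphi$$
for all admissible $\varphi$. Set $u'=\lambda v$ and $\rho'=\rho[u']$.

Let $\tau_0=\log\theta_0^\varepsilon$ and $c=\int_0^1\exp(\tau_0+z(\tau-\tau_0))\,dz$, so that $c(\tau-\tau_0)=\theta-\theta_0^\varepsilon$. Define $\tau'\in W^{1,\ell}$ by
$$
\begin{aligned}
&\int\theta\big(\kappa+\varepsilon|\nabla\tau'|^{\ell-2}+\varepsilon\rho'e_\theta\big)\nabla\tau'\cdot\nabla\psi+L\int_{\partial\Omega}c(\tau'-\tau_0)\psi\\
&\qquad=\int\big(\rho'eu'-\varepsilon(\rho e)_\rho\nabla\rho'\big)\cdot\nabla\psi+\big(S(\theta,\nabla v):\nabla u'-p\operatorname{div}u'\big)\psi .
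\end{aligned}
$$
Here the constitutive functions are evaluated at $(\rho',\theta)$, and $\psi$ is as in (A3). In case (D) we impose $\tau'=\tau_0$ on $\partial\Omega$. Since $L^1\subset(W^{1,\ell})^*$, this is the Euler–Lagrange equation of a strictly convex coercive functional. It has a unique solution.

The map $(\lambda,u,\tau)\mapsto(u',\tau')\in H^1\times W^{1,\ell}$ is bounded on bounded sets. It is continuous by Lemma 2 and the uniform monotonicity of the two problems. Hence it is compact into $L^4\times C(\overline\Omega)$.

For $\lambda>0$, its fixed points solve (A1)–(A3). Proposition 1 bounds $\tau$ in $W^{1,\ell}$, and then $u$ in $H^1$, uniformly in $\lambda$.

For $\lambda=0$ we have $u'=0$ and $\rho'$ constant. The maximum principle then gives $\inf\tau_0\le\tau'\le\sup\tau_0$. So this map has bounded range, and the Leray–Schauder degree on large balls is $1$. By homotopy invariance there is a fixed point for $\lambda=1$. ∎

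## 5. Compactness of the density

Take $\lambda=1$ and let $\varepsilon\to0$, passing to subsequences freely. By Proposition 1,
$$u_\varepsilon\rightharpoonup u\ \text{ in }W^{1,q},\qquad \tau_\varepsilon\rightharpoonup\tau\ \text{ in }H^1 .$$
Both converge a.e., and $\tau_\varepsilon$ also converges a.e. on $\partial\Omega$. By (12), $\varepsilon\nabla\rho_\varepsilon\to0$ in $L^1$ and a.e. The densities are bounded in $L^{\gamma r_*}$. Put $\theta=\exp\tau$ and $\nu=\frac43\mu+\xi$.

**Lemma 4.** *A subsequence of $G_\varepsilon=p(\rho_\varepsilon,\theta_\varepsilon)-\nu(\theta_\varepsilon)\operatorname{div}u_\varepsilon$ converges a.e. to a function $G$.*

*Proof.* Omitting the index $\varepsilon$, the divergence of (A2) reads
$$\Delta G=\sum_i\partial_i\operatorname{div}(2\mu B_i-u_iJ)+\operatorname{div}(\rho f),\qquad B_i=\partial_iu-(\operatorname{div}u)\mathbf e_i .$$
Each product $\mu B_i$ or $u_iJ$ has the form $c_\varepsilon F_\varepsilon$, where $c_\varepsilon$ converges a.e. and $\operatorname{div}F_\varepsilon=0$. The separate bounds on the two factors place the product in $L^{r_*}$ by Hölder's inequality; see (15).

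Fix $r\in(1,r_*)$. We can then choose a smooth $c$ that makes $\limsup\|(c_\varepsilon-c)F_\varepsilon\|_r$ as small as we wish. Also, $\operatorname{div}(cF_\varepsilon)=F_\varepsilon\cdot\nabla c$ is bounded in $L^r$. So $\operatorname{div}(c_\varepsilon F_\varepsilon)$ is precompact in $W^{-1,r}$, and $\Delta G_\varepsilon$ is precompact in $W^{-2,r}$.

Since $G_\varepsilon$ is bounded in $L^r$, the sequence $(1-\Delta)(\chi G_\varepsilon)$ is precompact in $W^{-2,r}(\mathbb R^3)$ for each $\chi\in C_c^\infty(\Omega)$. Hence $\chi G_\varepsilon$ is precompact in $L^r$. ∎

Extend $u$ to $W^{1,q}(\mathbb R^3)$. We need the DiPerna–Lions chain rule with a measure on the right side.

**Lemma 5.** *Let $0\le y\in L^{q'}(\mathbb R^3)$ have compact support. Suppose $\operatorname{div}(yu)=g+\pi$, where $g\in L^1$ and $\pi\ge0$ is a finite measure. If $B\in C^1[0,\infty)$, $B(0)=0$ and $B'$ is bounded, then*
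$$\operatorname{div}(B(y)u)=\big(B(y)-yB'(y)\big)\operatorname{div}u+B'(y)g+\pi^B,$$
*where $(\inf B')\pi\le\pi^B\le(\sup B')\pi$.*

*Proof.* By Friedrichs' lemma, $\operatorname{div}(y_\delta u)=g_\delta+\pi_\delta+o(1)$ in $L^1$. Multiply by $B'(y_\delta)$ and let $\delta\to0$. ∎

**Proposition 6.** *A subsequence of $\rho_\varepsilon$ converges a.e., and its limit satisfies (2).*

*Proof.* Let $\langle\cdot\rangle$ denote the average, in the variable $z\ge0$, against the Young measure of $\rho_\varepsilon$ at $x$. Extend all averages by zero outside $\Omega$. By Lemma 4, the Young measure of $(\rho_\varepsilon,\operatorname{div}u_\varepsilon)$ lies on the graph of
$$d(z)=\frac{p(z,\theta(x))-G(x)}{\nu(\theta(x))}.$$
In particular $\langle d\rangle=\operatorname{div}u$ in $\Omega$. Put
$$w=\langle\sqrt z\rangle,\qquad h=\langle(\sqrt z-w)d\rangle=\big\langle(\sqrt z-w)\big(d(z)-d(w^2)\big)\big\rangle .$$
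Since $d$ is strictly increasing, $h\ge0$, and the Young measure is a Dirac mass wherever $wh=0$. We prove that $wh=0$ a.e.

**Step 1: an integrable majorant.** Let $z_0$ minimize $|d|$ on $[0,\infty)$. Since $p_\rho\gtrsim\rho^{\gamma-1}$,
$$|z-z_0|^\gamma\lesssim\nu|d(z)-d(z_0)|\le\nu|d(z)| .$$
Also $0\le\langle z\rangle-w^2\le\langle(\sqrt z-\sqrt{z_0})^2\rangle\le\langle|z-z_0|\rangle$, so $|w^2-z_0|\le2\langle|z-z_0|\rangle$. Using $b/\gamma+1/q\le1$, we get
$$
\begin{aligned}
\int\big\langle|z-w^2|\,|d|\big\rangle&\lesssim\int\nu^{1/\gamma}\big\langle|d|^{1+1/\gamma}\big\rangle\\
&\lesssim\liminf\|\nu(\theta_\varepsilon)\operatorname{div}u_\varepsilon\|_{1/b}^{1/\gamma}\|\operatorname{div}u_\varepsilon\|_q<\infty .
\end{aligned}\tag{18}
$$

**Step 2: limits of (10).** For $k=1,2,4,\dots$ put
$$\beta_k(z)=\frac{kz}{k+z},\qquad g_k(z)=\beta_k-z\beta_k'=\frac{kz^2}{(k+z)^2}.$$
The functions $g_k$ are $1$-Lipschitz and tend to zero pointwise.

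Apply (10) to the concave functions $\sqrt z$ and $\beta_k$. By (12), $\varepsilon\nabla\beta(\rho_\varepsilon)\to0$ in $L^2$. Moreover $\frac1{2\gamma}+\frac1q<\frac56$, so the products on the left are equi-integrable and $w\in L^{q'}$. We obtain, in $\mathcal D'(\mathbb R^3)$,
$$\operatorname{div}(wu)=\tfrac12(w\operatorname{div}u+h)+\pi,\qquad \operatorname{div}(\langle\beta_k\rangle u)=\langle g_kd\rangle+\pi_k,\tag{19}$$
with nonnegative finite measures $\pi,\pi_k$ supported in $\overline\Omega$.

Since $\sum_k|\beta_k''(z)|=\sum_k2k^2(k+z)^{-3}\lesssim1/z$, (12) gives $\sum_k\|\pi_k\|<\infty$. Integrating the second equation of (19), we find
$$-\int\langle g_kd\rangle=\|\pi_k\|\to0.\tag{20}$$

**Step 3: strong convergence.** Apply Lemma 5 to the first equation of (19) with $B(y)=\beta_k(y^2)$, and integrate. With (20) this gives
$$\int\beta_k'(w^2)\,wh\le-\int g_k(w^2)\operatorname{div}u=\int\big\langle\big(g_k(z)-g_k(w^2)\big)d\big\rangle+\|\pi_k\| .$$
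The right side tends to zero by (18) and dominated convergence. Since $\beta_k'\to1$, Fatou's lemma gives $wh=0$. So $\rho_\varepsilon\to\rho:=w^2$ in measure, and a.e. along a subsequence.

**Step 4: renormalization.** For $\beta(z)=z$, (2) is the limit of (A1). If $\beta'$ has bounded support, write $\beta=B\circ\beta_k$ with $B$ constant on $[k,\infty)$. Then $B'$ is bounded uniformly in $k$. Lemma 5, applied to the second equation of (19), gives (2) up to an error $O(\|\pi_k\|)$. Let $k\to\infty$. ∎

## 6. Proof of the theorem

Now $\rho_\varepsilon,u_\varepsilon,\theta_\varepsilon$ converge a.e., $J_\varepsilon\to\rho u$ a.e., and $\int\rho=M$. We use the following consequence of Egorov's theorem. Suppose one factor converges a.e., another converges weakly in $L^1$, and their product is bounded in $L^r$ for some $r>1$. Then the product converges weakly to the product of the limits. We omit the index $\varepsilon$ in uniform bounds.

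**Momentum.** The terms $S$, $u\otimes J$ and $p$ are bounded in $L^{r_*}$. So (A2) yields (3).

**Entropy and ballistic energy.** The flux $\kappa\nabla\tau$ is bounded in $L^{3/2}$. The flux $\rho su$ is bounded in some $L^r$ with $r>1$, because $\tau$ is bounded in $L^6$ and $\frac1\gamma+\frac16+a<1$. Since $\gamma>3/2$, $A$ is bounded, so the artificial fluxes vanish by (12).

We have $\sigma\ge\sigma_0$, and $\sigma_0$ is a nonnegative quadratic form in $(\nabla u,\nabla\tau)$ whose coefficients converge a.e. Its integral against a nonnegative weight is therefore lower semicontinuous. With Fatou's lemma on $\partial\Omega$, (8) yields (4) and (9) yields (6).

**Temperature and global energy.** For some $m'>1/2$ we have
$$\int(1+\theta)^{m'}|\nabla\tau|^2\lesssim1.\tag{21}$$
If $m>1/2$, as is always true in case (D), take $m'=m$. Section 7.1 treats $m\le1/2$.

By (21), $\theta_\varepsilon$ is bounded in $L^{3m'}(\Omega)$, in $L^{2m'}(\partial\Omega)$, and in $W^{1,r}$ for $r=\min\{2,\frac{3m'}{m'+1}\}>1$. Hence $\theta_\varepsilon\to\theta$ in $L^1(\partial\Omega)$. In case (R), (7) yields (5) for $\psi=1$. In case (D), the boundary values are preserved. Thus $(\rho,u,\theta)$ is a variational entropy solution.

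**Local energy.** Let $m>1$ and $\omega+3a<1$. Then $1/r_*+a<1$, so $Su$, $(\rho e+p)u$ and $|u|^2J$ are bounded in some $L^r$ with $r>1$. So is $\theta\kappa\nabla\tau$, because $m+2<3m$. Since $\ell=3m$,
$$\varepsilon\int\theta|\nabla\tau|^{\ell-1}\le\varepsilon^{1/\ell}TD^{1-1/\ell}\to0 .$$

Finally let $y=\varepsilon\rho e$, which tends to zero in $L^1$. By (1),
$$|\nabla y|\lesssim\varepsilon p_\rho|\nabla\rho|+\varepsilon\rho e_\theta\theta|\nabla\tau|\lesssim(\sigma y\theta)^{1/2}.$$
Therefore
$$\|\nabla y\|_1^2\lesssim\int y\theta\lesssim\|y\|_{3/2}\lesssim\|\nabla y\|_1+\|y\|_1 .$$
So $y$ is bounded in $L^{3/2}$ and tends to zero in $L^r$ for $r<3/2$. As $3m>3$, we get $\int y\theta\to0$, and hence $\nabla y\to0$ in $L^1$. Now (7) yields (5). ∎

## 7. Two borderline cases

### 7.1 The range $m\le1/2$

Here we are in case (R). The bounds listed in [1] give neither $\theta\in W^{1,r}$ nor compactness of $\theta$ in $L^1(\partial\Omega)$. We supply the missing estimate (21) for the approximate solutions.

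Since $b<1$, we have $m':=3am>1-m\ge\frac12$. Thus $\frac13<a<\frac12$, and $\delta=m'-m$ lies in $(0,1)$. Put
$$F=(1+\theta)^\delta,\qquad \Phi=\int_1^\theta\rho s(\rho,z)F'(z)\,dz,\qquad \Pi=\Phi-\rho\Phi_\rho=\int_1^\theta p_\theta(\rho,z)F'(z)\,dz .$$
Then $|\Pi|\lesssim\rho F$. Integration by parts in $z$ and the last condition in (1) give $|\Pi_\rho|\lesssim F$.

Take $\psi=F$ in (8) and add $\int J\cdot\nabla\Phi_\rho=0$. Since $\rho\nabla\Phi_\rho=\rho s\nabla F-\nabla\Pi$, we get
$$\int\sigma F=\int\Big[\theta F'\big(H\cdot\nabla\tau+\varepsilon\rho e_\theta|\nabla\tau|^2\big)+\Pi\operatorname{div}u+\varepsilon\Pi_\rho\frac{|\nabla\rho|^2}\rho\Big]+L\int_{\partial\Omega}\Big(1-\frac{\theta_0^\varepsilon}\theta\Big)F .$$
Using $\theta F'\le\delta F$ and (14), we deduce
$$\int\sigma F\lesssim1+\int\rho F|\operatorname{div}u|+\varepsilon\int F\frac{|\nabla\rho|^2}\rho .$$

The first integral on the right is bounded, since $\frac1\gamma+\frac\delta{3m}+\frac1q=\frac1\gamma+2a<1$. By Hölder's inequality, the last term is at most $I_1^{6a-2}I_2^{3-6a}$, where
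$$I_1=\varepsilon\int(1+\theta)^{m/2}\rho^{-3/2}|\nabla\rho|^2,\qquad I_2=\varepsilon\int\rho^{j-2}|\nabla\rho|^2,\qquad j=\frac{2-3a}{3-6a}>1 .$$

Both are bounded by (10). For $I_1$, take $\beta=\sqrt z$ and $\psi=(1+\theta)^{m/2}$, which is bounded in $H^1$. Then use $N\lesssim1$, (12) and $\frac1{2\gamma}+\frac16+\frac1q<1$. For $I_2$, take $\beta=z^j$ and $\psi=1$, and use $\frac j\gamma+\frac1q<1$. Hence $\int\sigma F\lesssim1$, which gives (21). ∎

### 7.2 Slip domains with $\mathcal K\neq\{0\}$

"Korn inequality II" of [1] asserts in effect that $\mathcal K=\{0\}$ on every non-axisymmetric domain. This is false. The field $2x_3x+(1-|x|^2)\mathbf e_3$ lies in the kernel of $\mathbb D$ and is tangent to every sphere $|x|^2-2c\cdot x+1=0$ with $c_3=0$. A counterexample is a large such ball with two small ones removed, the three centres not being collinear. We show that the theorem still holds when $\mathcal K\ne\{0\}$.

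Replace $\xi$ by $\xi+\varepsilon\mu$. Since $\mathcal K$ contains no nonzero rigid motion, $\|u\|_{1,r}\lesssim\|\mathbb Du\|_r+\|\operatorname{div}u\|_r$. So Proposition 1 holds with constants depending on $\varepsilon$, and Proposition 3 follows.

It remains to prove Proposition 1 uniformly in $\varepsilon$ for $\lambda=1$. The added stress then tends to zero in $L^{1/b}$, and Sections 5, 6 and 7.1 apply unchanged. Estimates (11)–(17) did not use Korn's inequality, so they remain uniform.

**Step 1: it suffices to bound $N$.** Write $u=K+v$ with $K\in\mathcal K$ and $\|v\|_{1,q}^2\lesssim DT^{1-\alpha}$. Let $\Lambda=\|K\|_\infty$. By (16) with $r=1$, (12) and (13),
$$\int\rho|v|^2+\int\frac{|J-\rho K|^2}\rho\lesssim N^{1-\eta},\qquad \int\rho|K|^2\lesssim N.\tag{22}$$
Since $K$ is a quadratic polynomial, Remez's inequality gives $|\{|K|<\delta\Lambda\}\cap\Omega|\lesssim\delta^{1/2}$. As $\|\rho\|_\gamma\lesssim N$, this set carries mass at most $M/2$ for some $\delta\simeq N^{-C}$. Hence $\Lambda\lesssim N^C$, where $C$ denotes varying constants. Then (17) gives $X\lesssim N^C$ for $r=r_*$. So every quantity in Proposition 1 is bounded by a power of $N$.

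**Step 2: a limiting stress.** Suppose $N\to\infty$ along a sequence. By (22), the tensors $v\otimes J$ and $K\otimes(J-\rho K)$ are $O(N^{1-\eta/2})$ in $L^1$. They are $O(N^C)$ in $L^{r_*}$. By interpolation they are $o(N)$ in $L^r$ for some fixed $r\in(1,\min\{r_*,\frac32\})$. So are $S$ and $\rho f$.

Thus a subsequence of $(\rho K\otimes K+pI)/N$ converges to a nonzero positive semidefinite matrix measure $\Sigma$ on $\overline\Omega$. By (A2),
$$\int\nabla\varphi:d\Sigma=0\quad\text{for all admissible }\varphi\in C^1(\overline\Omega).\tag{23}$$
The support of $\Sigma$ has no isolated point $x_0$. Otherwise we could take $\varphi$ supported near $x_0$ with $\nabla\varphi(x_0)=I$. At a boundary point, such a field is the radial field in a flattening chart, cut off.

We may assume $K/\Lambda\to Q\in\mathcal K\setminus\{0\}$; if $K=0$ along the sequence, take any such $Q$. Every conformal Killing field has the form
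$$c+Wx+c'x+2(c''\cdot x)x-|x|^2c'',\qquad W^T=-W .$$
Here $c''\ne0$, because $Q$ is not rigid and $\int\operatorname{div}Q=0$. After a rigid change of coordinates and multiplication of $\Lambda$ by a constant,
$$Q=c+c_0\,\mathbf e_3\times x+2x_3x-|x|^2\mathbf e_3 .$$
Then $\nabla Q+\nabla Q^T=4x_3I$ and $\partial_3Q=2x$.

**Step 3: $\Sigma$ is supported on a circle.** Let $\chi$ be smooth with compact support in $\{Q\ne0\}$. On that support, $|\nabla K|\lesssim\Lambda\lesssim|K|$. We have
$$\nabla p=\operatorname{div}(S-v\otimes J)-(J\cdot\nabla)K+\rho f$$
and $L^1\subset W^{-1,r}$. So Nečas' inequality gives $\|\chi p\|_r\lesssim N$. Also $p/N\to0$ in measure, since the mass is fixed and $T=o(N)$. Hence $\chi p/N\to0$ in $L^1$.

On $\{Q\ne0\}$ we therefore have $\Sigma=Q\otimes Q\,\mathfrak m$, where $\mathfrak m=\lim\Lambda^2\rho/N$. By (22), $\Lambda J/N\to Q\mathfrak m$, so $\operatorname{div}(Q\mathfrak m)=0$ there. Test this equation with $\chi|Q|^2$ and subtract (23) with $\varphi=\chi Q$. The result is $x_3\mathfrak m=0$. Testing with $\chi x_3$ then gives $Q_3\mathfrak m=0$.

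Zeros of $Q$ with $x_3\ne0$ are isolated, because $\nabla Q$ is invertible there. It follows that
$$\operatorname{supp}\Sigma\subset\{x_3=Q_3=0\}=\{x_3=0,\ |x|^2=c_3\},$$
and that $c_3>0$.

**Step 4: contradiction.** Let $\mathbf t=\mathbf e_3\times x/|\mathbf e_3\times x|$, and let $n$ be the gradient of the signed distance to $\partial\Omega$. Below, $\chi$ is an arbitrary local cutoff. If $g\in C^1$ vanishes on $\operatorname{supp}\Sigma$ and $g\varphi$ is admissible, then (23) gives
$$\int\varphi\otimes\nabla g:d\Sigma=0 .$$

Taking $g=x_3$ and $g=Q_3$ shows that $\Sigma=\mathbf t\otimes\mathbf t\,\operatorname{tr}\Sigma$ in $\Omega$. Then $\varphi=\chi x$ in (23) shows that $\Sigma=0$ in $\Omega$.

We may now take $g$ to be the signed distance and $\varphi$ arbitrary. This gives $\Sigma n=0$. Together with the previous two choices of $g$, it gives $\Sigma=\mathbf t\otimes\mathbf t\,\operatorname{tr}\Sigma$ on $\partial\Omega$, and $n\cdot\mathbf t=0$ on the support.

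For $\varphi=\chi\,n\times\mathbf t$ we have $\mathbf t\cdot\partial_{\mathbf t}\varphi=-\chi n_3/|x|$ on the circle. So (23) gives $n_3=0$, and hence $n=\pm x/|x|$, on $\operatorname{supp}\Sigma$. As the support has no isolated points, $\partial_{\mathbf t}n_3=0$ there too.

At any point of the support, $Q\cdot n=Q_3=0$, so $Q$ is parallel to $\mathbf t$. Differentiate $Q\cdot n=0$ in the tangent direction $\mathbf e_3$. Since $\nabla n$ is symmetric,
$$0=2x\cdot n+Q\cdot\nabla n_3=\pm2|x|\ne0 .$$
This contradiction bounds $N$ and completes the proof in all cases. ∎
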